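# Testing $k$-wise Uniformity with High Probability: The Exponent Is $2/3$

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many samples are needed to decide, with probability at least $1-\delta$, whether a distribution on $\{\pm1\}^n$ is $k$-wise uniform or $\varepsilon$-far from every $k$-wise uniform distribution. Since the work of Alon et al. (2007), the known bounds have been roughly $n^{k/2}$ and $n^k$. We show that neither is the truth. For every fixed $k$, every $\delta\le 1/3$ and every $\varepsilon\le n^{-9}$, the sample complexity is

$$
n^{\pm O(1)}\cdot\left(\frac{N^{2/3}\log^{1/3}(1/\delta)}{\varepsilon^{4/3}}+\frac{\sqrt{N\log(1/\delta)}+\log(1/\delta)}{\varepsilon^2}\right),\qquad N=n^k,
$$

where the $O(1)$ does not depend on $k$. The upper bound holds for all $\varepsilon$. In particular, testers with $n^{\theta k}\,\mathrm{poly}(n/\varepsilon)$ samples exist for all $k$ if and only if $\theta\ge 2/3$.

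Our main contribution is the lower bound. It embeds a network of parity gates in the moment constraints, so that a large distance from the property shows up only at a few hidden points of tiny mass.

## 1 Introduction

A distribution tester [GR00, BFR+00] uses samples to decide whether an unknown distribution has a property or is far from having it. Diakonikolas, Gouleakis, Peebles and Price [DGPP18] found the sample complexity of uniformity testing in terms of the domain size, the distance $\varepsilon$ and the error probability $\delta$. They asked for similar characterizations of other properties, and closeness and independence were later settled in [DGK+21].

These bounds are polynomial in the domain size, so testing the uniformity of $n$ random bits takes about $2^{n/2}$ samples. Many uses of randomness, however, need only that every $k$ of the bits are uniform. This is the standard requirement in hashing, sketching and derandomization, and it can be tested with polynomially many samples. The published upper and lower bounds are quadratically apart, even for constant $\delta$ [AAK+07, OZ18].

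We therefore ask: *What is the right exponent for testing $k$-wise uniformity? Does the square-root saving of ordinary uniformity testing survive? How does the answer depend on $\varepsilon$ and $\delta$?*

### 1.1 Formal Framework

A distribution on $\{\pm1\}^n$ is *$k$-wise uniform* if its marginal on every $k$ coordinates is uniform. Equivalently, $\chi_S(x)=\prod_{i\in S}x_i$ has mean zero whenever $1\le|S|\le k$.

**Definition 1.** An *$(\varepsilon,\delta)$-tester* receives independent samples from a distribution $p$ on $\{\pm1\}^n$. With probability at least $1-\delta$, it answers as follows:

- Completeness: "YES" if $p$ is $k$-wise uniform.
- Soundness: "NO" if $p$ is *$\varepsilon$-far*, meaning that $d_{\rm TV}(p,q)\ge\varepsilon$ for every $k$-wise uniform $q$.

### 1.2 Our Results

Write $N=n^k$, $L=\ln(1/\delta)$, and

$$
T(s)=\frac{s^{2/3}L^{1/3}}{\varepsilon^{4/3}}+\frac{\sqrt{sL}+L}{\varepsilon^2}.
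$$

**Theorem 2 (Main Result).** *Fix $k$, let $n$ be sufficiently large, and let $0<\delta\le1/3$.*

1. *For every $0<\varepsilon<1$, there is an $(\varepsilon,\delta)$-tester that uses $O(T(nN))\le O(n^{2/3}\,T(N))$ samples.*
2. *For every $0<\varepsilon\le n^{-9}$, every $(\varepsilon,\delta)$-tester needs $\Omega(n^{-15}\,T(N))$ samples.*

*The implied constants depend only on $k$.*

For example, $\Omega(n^{2k/3-3})$ samples are necessary when $\varepsilon=n^{-9}$ and $\delta=1/3$. This determines the exponent.

**Corollary 3.** *The following are equivalent: (i) $\theta\ge2/3$; (ii) for some constant $c$ and every $k$, there is an $(\varepsilon,1/3)$-tester with $O_k(n^{\theta k}(n/\varepsilon)^c)$ samples.*

The two bounds differ by a fixed power of $n$, so they determine the exponent for large $k$ and do not settle small values of $k$. Our lower bound does not cover constant $\varepsilon$, and our tester is not computationally efficient.

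### 1.3 Discussion and Prior Work

The results of Alon, Goldreich and Mansour [AGM03] give a tester with roughly $n^{2k}/\varepsilon^2$ samples. Alon, Andoni, Kaufman, Matulef, Rubinfeld and Xie [AAK+07] improved this to $\tilde O(n^k/\varepsilon^2)$ and proved a lower bound of $\Omega(n^{(k-1)/2}/\varepsilon)$ for $k>2$.

The closest work to ours is by O'Donnell and Zhao [OZ18]. They obtained $O(n^k/\varepsilon^2)$ samples, proved a lower bound of $\Omega(n/\varepsilon^2)$ for $k=2$, and pointed out the remaining quadratic gap. They also showed that $\tilde O(n^{k/2}/\varepsilon^2)$ samples suffice if only the *fully* uniform distribution has to be accepted. Theorem 2 shows that, for large $k$, accepting all $k$-wise uniform distributions is polynomially harder.

The quantity $T(s)$ is the sample complexity of testing closeness of two unknown distributions on $s$ elements [DGK+21]. Thus our problem behaves like closeness testing on $n^k$ elements, although it involves only one distribution and its target marginals are known.

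### 1.4 Our Techniques

#### 1.4.1 Upper Bound

We estimate the squared length of the vector of low-degree moments, after rescaling by a regularized empirical second-moment matrix. This is a matrix version of the flattening method of [DK16].

As in [DGPP18], high confidence comes from a Lipschitz statistic. Ours is the Hamming distance from the sample to a set of well-behaved samples. Related passages between robustness, Lipschitz statistics and concentration appear in [CKM+20, CL24].

The difficulty is that a few altered points can cancel the signal through the rescaling matrix. We prevent this by rotating three groups of samples through three roles, so that every point used for rescaling also counts as data.

#### 1.4.2 Sample Complexity Lower Bound

Our instances are mixtures of simple distributions, which we call *gates*. A gate is a fixed point of the cube whose blocks of coordinates are randomly negated. It has $k$ input signs and one output sign, and the output is always the product of the inputs. This is Tseitin's parity construction [Tse68] on the complete graph with $k+1$ vertices. Each of the signs is visible only in moments of degree at least $k$.

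A bias in an input sign can be cancelled exactly by the outputs of about $n$ gates, each about $\sqrt n$ times lighter. Repeating this step produces a tree with about $K^2$ leaves, each about $K$ times lighter than the root. We overlay $K$ possible trees on the same leaves, as in a butterfly network, and activate one at random. Two such trees meet at their roots, whose outputs cancel in the completeness case and add up in the soundness case.

Take $W$ independent butterflies, and ignore $\varepsilon$, $\delta$ and factors of $n^{O(1)}$. Each root has mass $1/(WK)$. With fewer than $WK$ samples, the parity gates hide the root signs, and each butterfly contributes only $1/K$ to the $\chi^2$-divergence. So the two cases are indistinguishable when $W\le K$.

The violated moments come from points of tiny total mass, so one might expect them to be cheap to repair. We show that any repair propagates down to the leaves, provided that their number $WK^2$ is at most $N$. Taking $W=K=N^{1/3}$ gives the bound $N^{2/3}$.

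### 1.5 Notation

Throughout, $k$ is fixed and $n\to\infty$. Constants may depend on $k$, and $\tilde O,\tilde\Omega,\tilde\Theta$ hide powers of $\ln n$ that may depend on $k$. Polynomials on the cube are multilinear, and products of sign vectors are coordinatewise. For $v,v'\in\mathbb R^\ell$ we write $\langle v,v'\rangle=\ell^{-1}\sum_iv_iv'_i$. For positive definite $M$ we write $\|f\|_M=(f^\top Mf)^{1/2}$. Symbols introduced in Section 2 are local to that section.

### 1.6 Structure of this Paper

Section 2 gives the tester. Section 3 constructs the hard instances and shows that they are indistinguishable. Section 4 proves that the soundness instances are far from $k$-wise uniform.

## 2 Near-Optimal Testing of $k$-wise Uniformity

### 2.1 Our Test Statistic

Let $\phi(x)=(\chi_S(x))_{1\le|S|\le k}$, a vector with at most $N$ entries. We identify a vector $f$ with the polynomial $f(x)=f^\top\phi(x)$, and put $\|f\|_\infty=\max_x|f(x)|$.

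A *sample* $X=(X^1,X^2,X^3)$ consists of three lists of $m$ points, indexed modulo 3. Define

$$
\lambda=m+10nN,\qquad \tau=\sqrt{10nN/\lambda},\qquad r=\lceil3\sqrt{mL}\,\rceil,
$$

$$
u_i=\sum_{x\in X^i}\phi(x),\qquad M_i=\lambda I+\sum_{x\in X^i}\phi(x)\phi(x)^\top .
$$

Note that $\tau\le1\le\tau r$. Call $X$ *regular* if, for all $i\ne j$,

$$
\|M_i^{-1}u_j\|_\infty\le\tau\qquad\text{and}\qquad u_{i+1}^\top M_i^{-1}u_{i+2}\le\tau r .
$$

The distance between two samples is the number of positions, out of $3m$, in which they differ.

> **Algorithm** Test-$k$-Wise$(p,n,\varepsilon,\delta)$
>
> 1. Set $m=\lceil C\,T(nN)\rceil$ and draw $X$ from $p^{\otimes 3m}$.
> 2. Compute the distance from $X$ to the set of regular samples.
> 3. Return "YES" if it is at most $r$, and "NO" otherwise.

**Theorem 4.** *For sufficiently large $C=C(k)$, this algorithm is an $(\varepsilon,\delta)$-tester.*

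By taking $C$ large, we can make both $m\varepsilon^2/L$ and $m^3\varepsilon^4/(\lambda nNL)$ as large as we wish. Hence, for any desired constant $C'$, we may assume

$$
m\varepsilon^2\ge C',\qquad m\varepsilon\ge16r,\qquad m^2\varepsilon^2/\lambda\ge C'\tau r. \tag{1}
$$

### 2.2 Bounding the Gap

We first obtain a witness of distance by duality and hypercontractivity, as in [OZ18].

**Lemma 5.** *If $p$ is $\varepsilon$-far, there is a vector $f$ with $\|f\|_2\le e^k$, $f(x)\ge-1$ for all $x$, and $\mathbb E_p\min(f,1)\ge\varepsilon$.*

*Proof.* By the minimax theorem, some function $\gamma$ with values in $[0,1]$ satisfies $\mathbb E_p\gamma-\max_q\mathbb E_q\gamma\ge\varepsilon$, where $q$ ranges over $k$-wise uniform distributions. By linear programming duality, the maximum equals the constant term $F_0$ of some polynomial $F\ge\gamma$ of degree at most $k$. In particular $0\le F_0\le1$.

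Put $f=F-F_0$. Then $f\ge-1$ and $\min(f,1)\ge\gamma-F_0$. Finally, polynomials of degree at most $k$ satisfy $\|F\|_2\le e^k\|F\|_1$ under the uniform measure [OD14, Theorem 9.22], and here $\|F\|_1=F_0$. ∎

Let $\mu=\mathbb E_p\phi$ and $w_{ij}=M_i^{-1}(u_j-m\mu)$.

**Lemma 6.** *Let $p$ be arbitrary, and let $a_i$ be any vector determined by $X^i$. With probability at least $0.9$, for all $i\ne j$ and $a\in\{a_i,m\mu\}$,*

$$
\|w_{ij}\|_\infty\le\tau,\qquad |w_{i,i+1}^\top M_iw_{i,i+2}|\le\tau\sqrt m,\qquad |a^\top w_{ij}|\le30\|a\|_{M_i^{-1}} .
$$

*Proof.* Put $\Sigma=\mathbb E_p\phi\phi^\top$ and $\rho=N/\lambda=\tau^2/(10n)$. We use the matrix Chernoff bound [Tro12]: if independent positive semidefinite matrices of dimension at most $N$ and norm at most $\rho$ have expected sum $I$, then their sum is $\succeq I/2$ except with probability $Ne^{-1/(8\rho)}$. Apply it to $M_i$ conjugated by $(\lambda I+m\Sigma)^{-1/2}$, splitting the deterministic term into small pieces. This gives $m\Sigma\preceq2M_i$ with probability $1-o(1)$. Condition on such an $X^i$.

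For fixed $x$, the value $w_{ij}(x)$ is a sum of independent centered terms, each at most $2\rho$ in absolute value, with total variance at most $2\rho$. Bernstein's inequality gives $\Pr[|w_{ij}(x)|>\tau]\le2e^{-15n/8}$, which allows a union bound over the cube.

The second expression has second moment at most $\operatorname{tr}((M_i^{-1}m\Sigma)^2)\le2m\rho$. The third has second moment at most $2\|a\|^2_{M_i^{-1}}$. Chebyshev's inequality finishes the proof. ∎

**Lemma 7.** *If $p$ is $k$-wise uniform, then $X$ is regular with probability at least $1/2$. If $p$ is $\varepsilon$-far, then with probability at least $1/2$ no regular sample is within distance $2r$ of $X$.*

*Proof.* The first claim is Lemma 6 with $\mu=0$.

For the second, take $f$ from Lemma 5, let $g(x)=\min(f(x),1)$, and set
$$a_i=\lambda f+\sum_{x\in X^i}g(x)\phi(x).$$
By Cauchy–Schwarz, $\|a_i\|^2_{M_i^{-1}}\le\lambda\|f\|_2^2+m=O(\lambda)$. With probability at least $1/2$, the conclusions of Lemma 6 hold and, by Hoeffding's inequality, $\sum_{x\in X}g(x)\ge2m\varepsilon$. Fix such an $X$, and suppose that a regular sample $\tilde X$ is within distance $2r$. We mark its quantities with tildes.

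*Step 1: one rotation retains the signal.* Let $v_i=\tilde M_i^{-1}\tilde u_{i+1}$. Then

$$
\sum_{x\in\tilde X^{i+1}}f(x)=f^\top\tilde M_iv_i=\lambda f^\top v_i+\sum_{x\in\tilde X^i}f(x)v_i(x).
$$

Since $f-g\ge0$ and $v_i\le1$ pointwise, we have $fv_i\le gv_i+(f-g)$. When we sum over $i$, the terms $f-g$ cancel against the left side. Replacing the lists $\tilde X^i$ by $X^i$ in the remaining sums costs at most $8r$. Hence

$$
\sum_ia_i^\top v_i\ge2m\varepsilon-8r\ge3m\varepsilon/2 .
$$

Fix $i$ with $a_i^\top v_i\ge m\varepsilon/2$. Write $M=M_i$, $v=v_i$, $v'=\tilde M_i^{-1}\tilde u_{i+2}$, $w=w_{i,i+1}$ and $w'=w_{i,i+2}$. Let $h=v-w$ and $h'=v'-w'$. Then

$$
H:=\|h\|_M\ge\frac{a_i^\top h}{\|a_i\|_{M^{-1}}}\ge\Omega(m\varepsilon/\sqrt\lambda)-30. \tag{2}
$$

*Step 2: the signal contradicts regularity.* We have $Mh=m\mu+e$, where $e=\tilde u_{i+1}-u_{i+1}+(M-\tilde M_i)v$. Similarly $Mh'=m\mu+e'$. Each of $e,e'$ is a combination of vectors $\phi(x)$ whose coefficients have absolute sum at most $4r$.

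All of $v,v',w,w',h$ are bounded by $2\tau$ on the cube. Therefore

$$
\begin{aligned}
\tilde u_{i+1}^\top\tilde M_i^{-1}\tilde u_{i+2}
&=v^\top Mv'\pm O(\tau r)\\
&=w^\top Mw'+w^\top(m\mu+e')+w'^\top(m\mu+e)+H^2+h^\top(e'-e)\pm O(\tau r)\\
&\ge H^2-60\|m\mu\|_{M^{-1}}-O(\tau r).
\end{aligned}
$$

Moreover $\|m\mu\|_{M^{-1}}\le H+\|e\|_{M^{-1}}\le H+4\tau r$. By (1) and (2), the last line exceeds $\tau r$ when $C'$ is large. This contradicts the regularity of $\tilde X$. ∎

### 2.3 Concentration of Test Statistic: Proof of Theorem 4

The distance to a fixed set of samples is 1-Lipschitz. So by McDiarmid's inequality, if the set has probability at least $1/2$, then with probability at least $1-\delta$ the sample $X$ is within distance $\sqrt{1.5\,m\ln2}+\sqrt{1.5\,mL}\le r$ of it.

In the completeness case, apply this to the regular samples. In the soundness case, apply it to the samples at distance more than $2r$ from every regular sample. Lemma 7 and the triangle inequality give the theorem. ∎

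## 3 Matching Information-Theoretic Lower Bound

We now prove part 2 of Theorem 2, so assume $\varepsilon\le n^{-9}$. We use the $\chi^2$ method for mixtures [IS03, Pan08] in the following form.

**Fact 8.** *If an event has probability at most $\delta\le1/3$ under $P_-$ and at least $2/3-o(1)$ under $P_+$, then $1+\chi^2(P_+\|P_-)>e^{L/5}$.*

*Proof.* Otherwise Cauchy–Schwarz gives $4/9-o(1)\le\delta^{4/5}<0.42$. ∎

### 3.1 Two Simple Bounds

**Lemma 9.** *Every tester needs $\Omega(L/\varepsilon^2+\sqrt{NL}/(n\varepsilon^2))$ samples.*

*Proof.* In both cases we compare with $m$ uniform samples. For the first term, give one bit probability $1/2+\varepsilon$ of being 1. Then $1+\chi^2=(1+4\varepsilon^2)^m$.

For the second, let $N'=\binom nk$ and $g=\sum_{|S|=k}\pm\chi_S/(2\sqrt{nN'})$, with independent random signs. By Hoeffding's inequality, $|g|\le1$ everywhere with probability $1-o(1)$. Condition on this event. The density $1+8n\varepsilon g$ gives $g$ mean $2\varepsilon$, so it is $\varepsilon$-far. For independent unconditioned copies $g,g'$,

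$$
1+\chi^2\le(1+o(1))\,\mathbb E\exp\big(64mn^2\varepsilon^2\,\mathbb E_x[gg']\big)\le(1+o(1))\exp(128m^2n^2\varepsilon^4/N').
$$

Now apply Fact 8. ∎

Let $T_1=N^{2/3}L^{1/3}/\varepsilon^{4/3}$ and $T_2=\sqrt{NL}/\varepsilon^2$. It remains to prove the bound $\Omega(T_1/n^{15})$. By Lemma 9 we may assume that $T_1\ge n^{14}T_2$, or equivalently

$$
N\varepsilon^4/L\ge n^{84}. \tag{3}
$$

In particular, $k\ge120$.

### 3.2 The Hard Instances

**Parameters.** Let $\ell=\Theta(n)$ be the largest power of two that is at most $n/k^{k+5}$. Put $\beta=\ln n/\sqrt\ell$ and $\eta=n^8\varepsilon\le1/n$. Choose:

- $Q$, the power of two with $1/4<Q\beta\le1/2$;
- $J$, the largest integer with $Q^{3J}\le\eta N/(n^2L)$, and $K=Q^J$;
- $W$, the largest power of two that is at most $LK/(n\eta^2)$.

By (3) we have $n^{38}\le K\le N^{1/3}$, $1\le J\le k$, $\eta W\ge n$ and $WK\le n^{O(k)}$. Since $Q\le\sqrt n$, the definitions also give

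$$
\eta WK^2\le N/n^3,\qquad W\eta^2/K\le L/n,\qquad WK\ge T_1/(2n^{14}). \tag{4}
$$

**Blocks and stars.** A *block* is an ordered set of $\ell$ coordinates, and different blocks are disjoint.

Take two complete $k$-ary trees with levels $0,\dots,J$. Attach to each node $t$ a complete graph on $\{0,\dots,k\}$ whose edges are blocks. *Star $i$* of $t$ is the set of $k$ blocks incident to vertex $i$. Star 0 is the *output*, and the other stars are *inputs*. Blocks are shared as follows.

- The $\binom k2$ blocks of $t$ outside its output star are freshly allocated. We call them *new at $t$*.
- The two roots have the same output star, the *root star*. We call all its blocks *address blocks*.
- The output star of $tb$, the $b$-th child of $t$, is star $b$ of $t$. The edge $\{0,b\}$ of $t$ is the *pivot* of this star. Its other $k-1$ blocks, which are new at $t$, are its *address blocks*.

One further block, the *tag*, belongs to no graph. In total the blocks use fewer than $n/2$ coordinates.

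**A code.** We use the dual BCH code [MS77, ABI86] on between $n/2$ and $n$ of the coordinates. It is a group $Y$ of $O(n^{\lceil k/2\rceil})$ sign vectors, and the uniform distribution on $Y$ is $k$-wise uniform. By the Carlitz–Uchiyama bound, every non-identity word has average coordinate $O(n^{-1/2})$.

Let $H_z$, for $z\in\mathbb F_2^{\log_2\ell}$, be the rows of the Walsh–Hadamard matrix. Place the blocks at random among the coordinates of the code. By Hoeffding's inequality for sampling without replacement and a union bound, we can fix a placement such that, for every block $B$,

$$
|\langle y_B,H_z\rangle|\le\beta\qquad\text{for all }y\in Y\text{ and all }z\text{ with }(y,z)\ne(\mathbf 1,0). \tag{5}
$$

**Gates.** By (3) and (4), $WK\ge|Y|$. Let $G_0$ be an $\mathbb F_2$-space of size $WK$ that contains $Y$. Choose any linearly independent subspaces $D_1,\dots,D_J\subseteq G_0$, each of size $Q$. For new spaces $E_j$ of size $\ell/Q$, put

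$$
G_j=G_{j-1}\oplus E_j,\qquad Z_j=D_j\oplus E_j\cong\mathbb F_2^{\log_2\ell}.
$$

Also put $G_{-1}=G_0$ and $Z_0=\{0\}$.

A *gate* of a level-$j$ node $t$ is a triple $g=(t,u,z)$ with $u\in G_{j-1}$ and $z\in Z_j$. Its *output address* is $u$, and its *input address* is $u+z\in G_j$. Gates of $t$ with the same input address are *siblings*. A set of siblings has at most $Q$ members.

A *butterfly* is a coset of $Z_1+\dots+Z_J$ in $G_J$. There are $W$ butterflies, and each meets $G_0$ in $K$ points. A gate belongs to the butterfly that contains its addresses.

Each level-$j$ gate gets mass $\mu_j=\mu_0\beta^j$, where $\mu_0$ makes the total mass 1. For $j\ge1$, a level-$j$ node has total mass $\mu_0WKQ(\beta\ell/Q)^j$, and $\beta\ell/Q=\Theta(\ln^2n)$. Hence

$$
\mu_0=\tilde\Theta\big(1/(WK\sqrt n)\big). \tag{6}
$$

**The vectors of a gate.** Fix a linear projection $y:G_J\to Y$ onto $Y$, and write $[u]=u+Y$. Below, the *strings* $R\in\{\pm1\}^\ell$ are uniformly random and independent for different subscripts. Put

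$$
a_B(u)=y(u)_B\,R_{B,[u]},
$$

and call the $R_{B,[u]}$ the *address strings* of $B$. The gate $g=(t,u,z)$ has a vector on every block:

$$
g_B=\begin{cases}
a_B(u+z)&\text{if $B$ is new at $t$},\\
a_B(u)&\text{if $B$ is an address block of the output star of $t$},\\
y(u)_B\,R_{B,t,[u]}\,H_z&\text{if $B$ is the pivot of the output star of $t$},\\
y(u)_B\,R_{B,t,[u],z}&\text{otherwise}.
\end{cases}
$$

There are $n^{O(k)}$ gates. By (5) and Hoeffding's inequality, the following holds with probability $1-o(1)$.

**(O)** *On each block, any two of these vectors have inner product at most $\beta$ in absolute value, unless they are built from the same string, the same codeword and the same Hadamard row.*

In particular, distinct gates are nearly orthogonal on the tag. Distinct siblings are nearly orthogonal on each block of their output star.

**Sampling from a gate.** The distribution $p$ chooses a gate $g$ according to its mass and outputs $x_B=\zeta_Bg_B$ on each block, where the $\zeta_B$ are random signs. Coordinates outside the blocks are uniform.

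Let $\sigma_i$ be the product of the $\zeta_B$ over star $i$ of the node of $g$. Every edge lies in two stars, so
$$\sigma_0=\sigma_1\cdots\sigma_k.$$
We specify only the law of $(\sigma_1,\dots,\sigma_k)$, and take $\zeta$ to be uniform given these values. Write $\varphi_g$ for the density of this law relative to uniform, and $\theta_{g,i}=\mathbb E\sigma_i$. There are three kinds of gates.

- An *inactive* gate has $\varphi_g=1$.
- An *active leaf* gate with output bias $\theta_{g,0}$ has $\varphi_g=1+\theta_{g,0}\sigma_0$.
- For an *active non-leaf* gate with output bias $\theta_{g,0}$, we choose uniform *pinned signs* $\theta_{g,1},\dots,\theta_{g,k-1}$ once, as part of the instance. Let $\pi_g$ be their product. Samples have $\sigma_b=\theta_{g,b}$ for $1\le b<k$, and $\sigma_k$ has mean $\theta_{g,k}=\pi_g\theta_{g,0}$.

**Activation.** Fix $\xi\in\{\pm1\}$. Each butterfly is active independently with probability $\eta$. In an active butterfly, choose a uniform point $u$ of its intersection with $G_0$ and a uniform sign $\theta_u$. Activate the two root gates at $u$, with output biases $\theta_u$ and $\xi\theta_u$.

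Now let $g$ be an active gate of a level-$j$ node $t$, with $j<J$ and input address $u$. For each input $b$, activate all the *suppliers* $g_z=(tb,u,z)$ with $z\in Z_{j+1}$. Let $v$ and $v_z$ be the vectors of $g$ and $g_z$ on the pivot of star $b$, and set

$$
\theta_{g_z,0}=-\theta_{g,b}\langle v,v_z\rangle/\beta .
$$

By (O), this lies in $[-1,1]$. Since the $v_z$ form an orthonormal basis,

$$
\mu_j\theta_{g,b}\,v+\mu_{j+1}\sum_z\theta_{g_z,0}\,v_z=0. \tag{7}
$$

All other gates are inactive. Let $A_0$ be the set of chosen root addresses, and let $A_j=A_0+Z_1+\dots+Z_j$. Then $|A_j|=|A_0|\ell^j$. At any level-$j$ node, taking input addresses is a bijection from the active gates to $A_j$.

### 3.3 Completeness and Soundness

**Lemma 10.** *Let $1\le|S|\le k$. Then $\mathbb E_p\chi_S=0$ unless $S$ has exactly one coordinate in each block of the root star. In that case,*

$$
\mathbb E_p\chi_S=(1+\xi)\mu_0\sum_{u\in A_0}\theta_u\chi_S(a(u)),
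$$

*where $a(u)$ is the concatenation of the $a_B(u)$. In particular, $p$ is $k$-wise uniform when $\xi=-1$.*

*Proof.* We may assume that $S$ lies within the blocks. Let $\mathcal O$ be the set of blocks that meet $S$ an odd number of times. A gate $g$ gives $\chi_S$ the mean $\chi_S(g)\,\mathbb E\prod_{B\in\mathcal O}\zeta_B$.

Suppose that $\mathcal O$ is empty. Translating a gate's addresses by $y\in Y$ multiplies all its vectors by $y$ and preserves its mass. The sum over each orbit vanishes because $Y$ is $k$-wise uniform.

Otherwise, the expectation vanishes unless $\mathcal O$ is a cut of the graph of $g$. The only nonempty cuts with at most $k$ edges are the stars, and star $i$ gives expectation $\theta_{g,i}$. The input stars of leaves contribute zero. Star $b\ge1$ of a non-leaf $t$ occurs only at $t$ and $tb$, and these contributions cancel address by address, by (7). The root star gives the stated sum. ∎

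The next lemma is proved in Section 4.

**Lemma 11.** *If $\xi=+1$, then with probability $1-o(1)$ over the strings and the activation, (O) holds and $p$ is $\varepsilon$-far.*

### 3.4 Indistinguishability: Proof of the Lower Bound

By averaging, fix strings that satisfy (O) and for which the $\xi=+1$ instance is $\varepsilon$-far with probability $1-o(1)$.

Draw $\mathrm{Poi}(M)$ samples, where $M=WK/n$. For each sample, reveal its gate and $(\sigma_1,\dots,\sigma_k)$. The actual sample can be simulated from this information. The observations in different butterflies are independent.

**Lemma 12.** *In one butterfly, the $\chi^2$-divergence of the observations under $\xi=+1$ from those under $\xi=-1$ is $O(\eta^2/K)$.*

*Proof.* Let $\mathbb E_0$ denote expectation for an inactive butterfly. Let $\Lambda_\xi$ be the likelihood ratio of an active butterfly to an inactive one, averaged over its random choices. The divergence is

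$$
\mathbb E_0\frac{\eta^2(\Lambda_+-\Lambda_-)^2}{1-\eta+\eta\Lambda_-}\le2\eta^2\,\mathbb E_0(\Lambda_+-\Lambda_-)^2=8\eta^2\,\mathbb E[\xi\xi'e^X].
$$

The last expectation is over two independent active copies with uniform $\xi,\xi'$. By the formula for Poisson likelihood ratios,

$$
X=\sum_gM\mu_{\text{level}(g)}\big(\mathbb E_\sigma[\varphi_g\varphi'_g]-1\big),
$$

where $\sigma$ is uniform. Only gates that are active in both copies contribute. Condition on the two root addresses.

*Moments of $X$.* The root gates contribute $O(M\mu_0)$.

For a node $tb$ at level $j+1$, group the terms by output address. There are at most $\ell^j$ contributing groups, and each has magnitude $O(\ell M\mu_{j+1})$. Given the output biases at $t$ in both copies, these groups depend on disjoint sets of pinned signs and are independent.

The groups are also centered. Averaging $\varphi_g$ over the gate's own pinned signs gives $1+\theta_{g,0}\sigma_0$, so its term averages to a multiple of $\theta_{g,0}\theta'_{g,0}$. This is in turn a multiple of the product of two independent symmetric input biases at $t$.

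By Hoeffding's inequality and (6), the contribution of $tb$ is therefore sub-Gaussian with parameter $O(\ell^{j/2+1}M\mu_0\beta^{j+1})=\tilde O(1/n)$. There are $O(1)$ nodes, so

$$
\mathbb E|X|^s\le(s/n)^{s/2}\qquad\text{for all integers }s\ge1. \tag{8}
$$

*Equal root addresses.* This case has probability $1/K$, and (8) gives $\mathbb Ee^X=O(1)$.

*Different root addresses.* Now no root gate contributes to $X$. In the first copy, the $k$ input biases of the second root gate are uniform signs subject to their product being $\xi\theta_u$. Any $k-1$ of them are independent of $(\xi,\theta_u)$.

A product of fewer than $k$ terms of $X$ involves at most $k-1$ of these biases, so it is independent of $\xi$, even given the second copy. Thus $\mathbb E[\xi\xi'X^s]=0$ for $s<k$. Expanding the exponential and using (8), we get
$$|\mathbb E[\xi\xi'e^X]|=O(n^{-k/2})=O(1/K).\qquad∎$$

By Lemma 12 and (4), the full observations satisfy $1+\chi^2\le e^{O(L/n)}$.

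Suppose that a tester uses at most $M/2$ samples. Run it on our observations, answering "YES" if there are too few, which happens with probability $o(1)$. It answers "NO" with probability at most $\delta$ when $\xi=-1$, and at least $2/3-o(1)$ when $\xi=+1$. This contradicts Fact 8. Hence more than $M/2\ge T_1/(4n^{15})$ samples are needed, which proves Theorem 2. ∎

## 4 Distance of the Soundness Instances

We now prove Lemma 11. Here $\xi=+1$, and the strings are random again. The active sets, the root signs and the pinned signs are independent of the strings.

We use the following notation.

- $\Omega_g=\{x:x_B=\pm g_B\text{ for every block }B\}$, and $\Omega=\bigcup_g\Omega_g$. Under (O), these sets are disjoint and $p$ is supported on $\Omega$.
- For a $k$-wise uniform $q$, put $\nu=q-p$ and $\nu_g(F)=\sum_{x\in\Omega_g}F(x)\nu(x)$. The $\sigma_i$ are functions on $\Omega_g$.
- $\rho_{B,u}(x)=\langle x_B,a_B(u)\rangle$. For a given star, $U_u=\prod_B\rho_{B,u}$, where the product is over its address blocks.
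- An input star of a level-$j$ node has level $j$. The root star has level 0.

Our goal is to show that $\|\nu\|_1\ge2\varepsilon$ for every $q$.

### 4.1 Polynomials that Localize

Let $d$ be the largest even integer that is at most $k-8$, and put $\vartheta=\beta^d$. Then

$$
\sqrt N\,\vartheta=\tilde O(n^{9/2}),\qquad|Y|\,\vartheta=\tilde O(n^5). \tag{9}
$$

On $\{\pm1\}^\ell$, let $\kappa_e=\binom\ell e^{-1}\sum_{|S|=e}\chi_S$ be the normalized Krawtchouk polynomial, and let $\rho=\kappa_1$. Direct expansion gives

$$
\rho\kappa_e=\Big(1-\frac e\ell\Big)\kappa_{e+1}+\frac e\ell\kappa_{e-1},\qquad
\mathbb E_x[\kappa_e(x)\kappa_{e'}(xy)]=\mathbf 1_{e=e'}\,\frac{\kappa_e(y)}{\binom\ell e}. \tag{10}
$$

Since $\ell\beta^2\to\infty$, induction on the first identity shows that $\kappa_e=\rho^e+o(\max(|\rho|,\beta)^e)$ for each fixed $e$.

Put $\kappa_{B,u}(x)=\kappa_d(x_Ba_B(u))$. We call $\kappa_{B,u}$ *far* at $x$ if $|\rho_{B,u}(x)|\le\beta$, and we call $U_u$ *far* at $x$ if $|U_u(x)|\le\vartheta$. Otherwise they are *near*. A far value is at most $2\vartheta$ in absolute value. A near value of $\kappa_{B,u}$ lies between $\rho_{B,u}^d/2$ and $2\rho_{B,u}^d$.

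We also need the active sets to be well spread. Each point of $G_j$ lies in $A_j$ with probability $\eta Q^j/K$. One butterfly contributes at most $|(Z_1+\dots+Z_j)\cap G_0|=Q^j$ active points to any coset of $Y$. By Chernoff bounds, with probability $1-o(1)$ we have $\eta W/2\le|A_0|\le2\eta W$, and each $A_j$ meets every coset of $Y$ in at most

$$
w_j=Q^j(|Y|/K+\ln^2n)
$$

points. Fix active sets with these properties.

**Lemma 13.** *Consider a star of level $j$ and one of its address blocks $B$. Let $\psi_u$ be one of the three families $\kappa_{B,u}$, $\rho_{B,u}^2\kappa_{B,u}$ and $U_u$. Let $h_u:\{\pm1\}^n\to[-1,1]$ be functions that do not depend on the address strings of the blocks used by $\psi_u$. Then, with probability $1-o(1)$,*

$$
\max_x\Big|\sum_{u\in A_j}h_u(x)\psi_u(x)\mathbf 1_{\rm far}\Big|\le\Delta_j=\tilde O\Big(\vartheta\big(n^3\sqrt{|A_j|}+nw_j\big)\Big).
$$

*Proof.* Fix $x$ and all the other strings. Group the terms by cosets of $Y$. The groups are independent, and each is at most $2\vartheta w_j$ in absolute value.

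Removing the indicator changes a term only if some correlation $\rho$ exceeds $\beta$ in absolute value. This has probability $e^{-\Omega(\ln^2n)}$, so its effect on means and variances is negligible.

Without the indicator, each term has mean zero and variance $O(\vartheta^2)$. Two different terms in the same coset have covariance $O(\vartheta^3)$, for the following reasons.

- For $\kappa_{B,u}$, this follows from (5) and (10).
- For $\rho^2_{B,u}\kappa_{B,u}$, use in addition $\rho^2\kappa_d=O(1)\kappa_{d+2}+O(\ell^{-1})\kappa_d+O(\ell^{-2})\kappa_{d-2}$.
- For $U_u$, the covariance is bounded by a product of at least $k-1$ factors, each at most $\beta/\ell$.

The total variance is therefore $O(|A_j|\vartheta^2(1+|Y|\vartheta))=\tilde O(n^5|A_j|\vartheta^2)$. Apply Bernstein's inequality with failure probability $3^{-n}$, and take a union bound over $x$. ∎

Since $\beta\sqrt\ell=\ln n$ and $Q\beta\le1$, equations (4) and (9) give

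$$
n\beta^j\Delta_j=\tilde O\Big(\vartheta\big(n^4\sqrt{|A_0|}+n^2|Y|/K\big)\Big)=\tilde O(n^7/K). \tag{11}
$$

### 4.2 Constraints on a Repair

We need two kinds of interpolating polynomials. Both are defined by inverting a Gram matrix whose off-diagonal absolute row sums are at most $1/2$ under (O). If a particular Gram matrix fails this condition, we define the corresponding polynomials to be zero. In this way they depend only on the vectors in that matrix.

*Separating siblings.* Let $g$ be a gate and let $b$ be one of its inputs. Invert the Gram matrix of $g$ and its siblings on the pivot of star $b$. This gives a linear form $\lambda_{g,b}$ on that block which equals 1 at the vector of $g$ and 0 at the vectors of the other siblings. Since $Q\beta\le1/2$, it is a combination of inner products with these vectors whose coefficients have absolute sum at most 2. Thus

$$
|\lambda_{g,b}|\le2\ \text{on the cube},\qquad|\lambda_{g,b}(v_z)|\le2\beta\ \text{for each supplier vector }v_z. \tag{12}
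$$

*Separating gates at an address.* Let $\Gamma_{B,u}$ be the set of gates whose vector on $B$ is $a_B(u)$ by definition. If $B$ is the edge $\{b,b'\}$ new at $t$, these gates belong to $t$, $tb$ and $tb'$. If $B$ is in the root star, they are the two root gates at $u$. So $|\Gamma_{B,u}|\le3\ell$.

The third tensor powers of their normalized tag vectors have a Gram matrix $\mathsf G$ with off-diagonal absolute row sums at most $3\ell\beta^3=o(1)$. Put
$$e(x)=\big(\langle x_{\rm tag},g_{\rm tag}\rangle^3\big)_{g\in\Gamma_{B,u}},\qquad I_g=(\mathsf G^{-1}e)_g^2.$$
Then $I_g$ is a nonnegative polynomial of degree at most 6, and $\sum_gI_g=O(1)$ everywhere. For $g'\in\Gamma_{B,u}$, we have $I_g=\mathbf 1_{g=g'}$ on $\Omega_{g'}$.

Write $\approx_j$ for equality up to $O(n\Delta_j\|\nu\|_1)$.

**Lemma 14.** *Let $t$ be a non-leaf node of level $j$, and let $b$ be one of its inputs. Let $c_g\in[-1,1]$ be coefficients on the active gates of $t$ that do not depend on the address strings of the blocks new at $t$. With probability $1-o(1)$, every $k$-wise uniform $q$ satisfies*

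$$
\sum_gc_g\,\nu_g(1)\approx_j0, \tag{13}
$$

$$
\sum_gc_g\Big(\nu_g(\sigma_b)+\sum_z\lambda_{g,b}(v_z)\,\nu_{g_z}(\sigma_0)\Big)\approx_j0. \tag{14}
$$

*Also, let $P_0=\sum_{u\in A_0}\theta_uU_u$, taken for the root star. With probability $1-o(1)$, every such $q$ satisfies*

$$
\sum_{g\text{ an active root gate}}\theta_{g,0}\,\nu_g(\sigma_0)\approx_0-\mathbb E_pP_0. \tag{15}
$$

*Proof.* Apart from $P_0$, each polynomial $P$ below has degree at most $k$, and each of its monomials contains either two variables from one block or a variable outside the root star. By Lemma 10, it has mean zero under both $p$ and $q$. So the near and far parts of $P$ have opposite integrals against $\nu$, and Lemma 13 controls the far part.

*Step 1: $q$ has little weight near active addresses but outside $\Omega$.* Fix an address block $B$ of a level-$j$ star. Define

$$
\mathrm{def}_g(x)=\sum_{B'}\big(1-\langle x_{B'},g_{B'}\rangle^2\big),\qquad
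F_u=1-\sum_{g\in\Gamma_{B,u}}I_g\,(1-\ell\,\mathrm{def}_g),
$$

where $B'$ ranges over all blocks. The defect $\mathrm{def}_g$ is zero on $\Omega_g$ and at least $1/\ell$ elsewhere. Hence $F_u$ is zero on $\bigcup_{g\in\Gamma_{B,u}}\Omega_g$ and at least 1 elsewhere.

The polynomial $F_u$ has degree at most 8. It can be written as $h+h'\rho_{B,u}^2$, where $h,h'=O(n)$ involve neither the variables nor the address strings of $B$.

Take $P=\sum_{u\in A_j}\kappa_{B,u}F_u$. Its far part is $O(n\Delta_j)$ everywhere. Its near part is nonnegative, and by (O) it vanishes on $\Omega$. Therefore

$$
\sum_{x\notin\Omega}q(x)\sum_{u\in A_j}\rho_{B,u}(x)^d\,\mathbf 1_{|\rho_{B,u}(x)|>\beta}=O(n\Delta_j\|\nu\|_1). \tag{16}
$$

*Step 2: masses.* Let $B$ be new at $t$, and let $u(g)$ denote the input address of $g$. Take $P=\sum_gc_g\kappa_{B,u(g)}I_g$. On $\Omega$, its near part equals $\sum_gc_g\mathbf 1_{\Omega_g}$. Outside $\Omega$, the near part is controlled by (16). This proves (13).

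*Step 3: signs.* Take $P=\sum_gc_gU_{u(g)}\lambda_{g,b}$, for star $b$ of $t$. If $U_u$ is near, then $\beta^d<|U_u|\le\max_B\rho_{B,u}^d$. So (16), summed over the address blocks, again controls the near part outside $\Omega$.

Now consider a point of $\Omega$. Suppose that its gate is neither a gate of $t$ with input address $u$ nor a gate of $tb$ with output address $u$. Then the gate carries $a_B(u)$ on at most one address block of the star. By (O) we have $|U_u|\le\beta^{k-2}$, so $U_u$ is far.

On the remaining gates, $U_{u(g)}\lambda_{g,b}$ equals $\sigma_b$ on $\Omega_g$, zero on the other siblings, and $\lambda_{g,b}(v_z)\sigma_0$ on $\Omega_{g_z}$. This proves (14).

The same argument applied to $P_0$ proves (15), since $\mathbb E_qP_0=0$. ∎

### 4.3 Proof of Lemma 11

We define coefficients on the active gates, starting at the roots. For a root gate, put $c_g=\theta_{g,0}\in\{\pm1\}$. Given $c_g$ at a non-leaf gate, put

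$$
c_{g,b}=|c_g|\theta_{g,b}\quad(1\le b<k),\qquad c_{g,k}=c_g\pi_g,
$$

and give each supplier of input $b$ the coefficient
$$c_{g_z}=-c_{g,b}\lambda_{g,b}(v_z).$$

By (12), $|c_g|\le(2\beta)^j$ at level $j$. The coefficients $c_g$ and $c_{g,b}$ at a node do not depend on the address strings of the blocks new at that node. So, after rescaling, Lemma 14 applies to each of these $O(1)$ families of coefficients.

On $\Omega_g$ we have the *gate inequality*

$$
c_g(\sigma_0-\pi_g\sigma_k)+|c_g|\sum_{b=1}^{k-1}(1-\theta_{g,b}\sigma_b)\ge0 .
$$

Indeed, if $\sigma_b=\theta_{g,b}$ for all $1\le b<k$, then both terms vanish. Otherwise the second term is at least $2|c_g|$. In particular, equality holds on the support of $p$. Integrating against $\nu=q-p$ therefore gives

$$
c_g\nu_g(\sigma_0)\ge\sum_{b=1}^kc_{g,b}\,\nu_g(\sigma_b)-(k-1)|c_g|\,\nu_g(1).
$$

Let $\Phi_t=\sum_gc_g\nu_g(\sigma_0)$, summed over the active gates of $t$. Sum the last inequality over these gates, and apply (13), (14) and (11). For every non-leaf $t$, we obtain

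$$
\Phi_t\ge\sum_{b=1}^k\Phi_{tb}-\tilde O(n^7/K)\,\|\nu\|_1 .
$$

At a leaf, $|\Phi_t|\le(2\beta)^J\|\nu\|_1\le\|\nu\|_1/K$. Summing over both trees and using (15) yields

$$
\mathbb E_pP_0\le\tilde O(n^7/K)\,\|\nu\|_1. \tag{17}
$$

On the other hand, Lemma 10 gives

$$
\mathbb E_pP_0=2\mu_0\sum_{u,u'\in A_0}\theta_u\theta_{u'}\prod_{B\text{ in the root star}}\langle a_B(u),a_B(u')\rangle .
$$

The diagonal terms of the sum add up to $|A_0|$. Over the random signs $\theta_u$, the remaining terms have mean zero and variance at most $2|A_0|^2\beta^{2k}$. So, by (6), with probability $1-o(1)$,

$$
\mathbb E_pP_0\ge\mu_0|A_0|=\tilde\Omega\big(\eta/(K\sqrt n)\big).
$$

Comparing with (17), every $k$-wise uniform $q$ satisfies

$$
\|q-p\|_1\ge\tilde\Omega(\eta\,n^{-15/2})\ge2\eta\,n^{-8}=2\varepsilon .\qquad∎
$$

## 5 Conclusions and Future Work

For $\varepsilon\le n^{-9}$ and all $\delta\le1/3$, testing $k$-wise uniformity costs as many samples as testing closeness on $n^k$ elements, up to a fixed power of $n$.

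The main remaining question is whether the exponent is also $2/3$ for constant $\varepsilon$. Our proof loses powers of $n$ in the distance when it rules out repairs that use points outside the gates. It would also be interesting to find the exact exponent for each small $k$, and to attain the high-confidence bound with an efficient tester.
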